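\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bJ}{\mathbf{J}}\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bM}{\mathbf{M}}\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bR}{\mathbf{R}}\newcommand{\bU}{\mathbf{U}}
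\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bLam}{\mathbf{\Lambda}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\preview}[3]{\medskip\noindent\textbf{Theorem \ref{#1}} (#2). \textit{#3}\medskip}

\title{Testing Positive Semi-Definiteness with $o(1/\eps^2)$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many entries of a symmetric matrix $\bA\in[-1,1]^{n\times n}$ must be read to decide whether it is positive semi-definite (PSD) or has squared Frobenius distance at least $\eps n^2$ from the PSD cone? Bakshi, Chepurko and Jayaram showed that $\tilde O(1/\eps^4)$ entries suffice, and Nenadov and Verlinde recently improved this to $O(1/\eps^2)$. We show that $1/\eps^2$ is the exact order for testers with one-sided error, adaptive or not, but that two-sided testers do better. Our main result is a non-adaptive tester that makes $O\big(1/(\eps^2\log^3(1/\eps))\big)$ queries.

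This is within one logarithmic factor of optimal: every non-adaptive tester needs $\Omega\big(1/(\eps^2\log^4(1/\eps))\big)$ queries, even if it may take arbitrary linear measurements. We also prove a $\tilde\Omega(1/\eps^2)$ lower bound for adaptive two-sided testers. For distance $\eps n$ in spectral norm, we show that the one-sided non-adaptive query complexity is $\Theta(\log(1/\eps)/\eps^2)$.
\end{abstract}

\section{Introduction}

Kernel methods, semi-definite programs and Euclidean embeddings all rely on some matrix being PSD, and checking this exactly requires reading the whole matrix. Bakshi, Chepurko and Jayaram \cite{BCJ20} asked how much must be read if one only has to recognize matrices that are far from PSD. They worked in the bounded entry model of \cite{BLWZ19}, and showed that the answer does not depend on the dimension.

Their testers, like the later one of Nenadov and Verlinde \cite{NV26}, search for a principal submatrix with a negative eigenvalue. However, a sample that is too small to contain such a witness may still carry statistical evidence about the spectrum. This suggests the following question.
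\begin{quote}\centering
\emph{Can a matrix be recognized as far from PSD with fewer queries than it takes to find a witness?}
\end{quote}

\paragraph{The Testing Models.} The input is a symmetric $\bA\in[-1,1]^{n\times n}$, and a query reveals one entry. Write $\bA=\bA_+-\bA_-$ for its decomposition into positive and negative parts. The distance from $\bA$ to the PSD cone is $\|\bA_-\|_2$ in spectral norm and $\|\bA_-\|_F$ in Frobenius norm. The two problems of \cite{BCJ20} are as follows.

\begin{problem}[$\ell_\infty$ gap]\label{prob:inf}
Accept if $\bA$ is PSD, and reject if $\|\bA_-\|_2\ge\eps n$.
\end{problem}
\begin{problem}[$\ell_2^2$ gap]\label{prob:two}
Accept if $\bA$ is PSD, and reject if $\|\bA_-\|_F^2\ge\eps n^2$.
\end{problem}

A tester must be correct with probability $2/3$. It is \emph{one-sided} if it never rejects a PSD matrix, and \emph{non-adaptive} if it chooses all queries before seeing any answer. The main theorem of \cite{BCJ20} solves Problem \ref{prob:two} with $\tilde O(1/\eps^4)$ queries. The best previous bound is $O(1/\eps^2)$ \cite{NV26}, and the best previous lower bound is $\Omega(1/(\eps^2\log^{12}(1/\eps)))$, for non-adaptive testers only \cite{BCJ20}.

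\subsection{Our Contributions}

These bounds suggest that the complexity of Problem \ref{prob:two} is $\Theta(1/\eps^2)$. Our main result shows that it is smaller.

\preview{thm:main}{$\ell_2^2$-gap Upper Bound}{Problem \ref{prob:two} has a non-adaptive tester that makes $O\big(1/(\eps^2\log^3(1/\eps))\big)$ queries.}

The tester has two-sided error, and this is necessary. The next theorem shows that the bound of \cite{NV26} is optimal for one-sided testers.

\preview{thm:one}{One-Sided Lower Bound}{Every one-sided tester for Problem \ref{prob:two}, adaptive or not, makes $\Omega(1/\eps^2)$ queries.}

For two-sided testers we prove two lower bounds. The first matches Theorem \ref{thm:main} up to a single factor of $\log(1/\eps)$, a gap that we have not been able to close.

\preview{thm:nonadaptive}{Non-Adaptive Lower Bound}{Every non-adaptive tester for Problem \ref{prob:two} makes $\Omega\big(1/(\eps^2\log^4(1/\eps))\big)$ queries, even if a query may be any linear function of $\bA$.}

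\preview{thm:adaptive}{Adaptive Lower Bound}{Every tester for Problem \ref{prob:two} makes $\tilde\Omega(1/\eps^2)$ queries.}

Our tester calls a tester for Problem \ref{prob:inf}, and cannot afford the $\log^{24}(1/\eps)$ factor in the analysis of \cite{BCJ20}. We reduce this factor to a single logarithm, and show that the logarithm is needed.

\medskip\noindent\textbf{Theorems \ref{thm:inf} and \ref{thm:inflb}} ($\ell_\infty$ gap). \textit{The one-sided non-adaptive query complexity of Problem \ref{prob:inf} is $\Theta(\log(1/\eps)/\eps^2)$.}\medskip

The upper bounds hold for all $n$. The lower bounds hold for all $n\ge C/\eps$ in Problem \ref{prob:two}, and all $n\ge1/\eps^2$ in Problem \ref{prob:inf}.

\subsection{Related Work}

Nenadov and Verlinde \cite{NV26} show that one random principal submatrix of order $O(1/\eps)$ suffices for Problem \ref{prob:two}. Their theorem also covers matrices that are only far from the PSD matrices \emph{with bounded entries}. Theorem \ref{thm:main} is for distance to the cone, as in \cite{BCJ20}, while our lower bounds apply to both versions. PSD testing with matrix-vector queries and sketches is studied in \cite{NSW22}, and estimation of all eigenvalues from sampled entries in \cite{BDD24,SW25,MWW26}.

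We use several known ideas. Sampling at many scales, the hard family of Section \ref{sec:inflb}, and the plan of running an $\ell_\infty$ tester before exploiting $\Tr\bA\le n$ are from \cite{BCJ20}. Estimating spectral moments by cycles appears in \cite{LNW14,KV17}. Logarithmic savings are familiar from support size estimation \cite{VV11,WY19}, and we follow \cite{WY19} in pairing Chebyshev polynomials with moment matching. Our normalization of samples is the one behind ridge leverage scores \cite{AM15}. Truncated second moments were used for sketching lower bounds in \cite{LW16}, and moment matching to high order in \cite{Yan26}. Lemma \ref{lem:tree} is in the spirit of Fourier growth bounds for decision trees \cite{Tal20,GTW21}.

\subsection{Technical Overview}

\paragraph{PSD Testing with $\ell_\infty$ Gap.} Let $p_k$ be the probability that $k$ random indices span a submatrix that is not PSD. We show that $\Psi=\sum_k p_k/k^2$, summed over powers of two, controls both the smallest eigenvalue of $\bA$ and the row norms of $\bA_-$. Spending $1/\eps^2$ queries at each scale $k$ then solves Problem \ref{prob:inf}.

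\paragraph{PSD Testing with $\ell_2^2$ Gap.} If $\bA$ is PSD, then $(m/n)\bA$ has trace at most $m$. If $\bA$ is far from PSD, the squares of the negative eigenvalues of $(m/n)\bA$ sum to at least $\eps m^2$. Suppose that in the first case all eigenvalues were in $[0,1]$. A polynomial of degree $\ell$ can be $O(t/\ell^2)$ on $[0,1]$ and at least $t^2$ for $t<0$, so its trace would separate the two cases once $m\gtrsim1/(\eps\ell^2)$.

To force the eigenvalues into $[0,1]$, we treat a whole sample $S$ of $m$ indices as a single index, and normalize it by $(\bI+\bA_{S\times S})^{-1/2}$. The moments of the resulting matrix are expected traces of products around cycles of samples. Changing one index is a low-rank update, so a single cycle estimates a moment to within about $\sqrt m$. This precision allows $\ell=\Theta(\log m)$, and reading the cycles costs $O(\ell m^2)=O(1/(\eps^2\ell^3))$ queries. The main work is to show that normalization preserves the negative eigenvalues.

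\paragraph{Lower Bounds.} For two-sided testers, we take two spectra whose first $\ell$ moments agree and exchange their eigenvalues one at a time. If the law of the answers is analytic in the exchanged eigenvalue, each exchange costs $O(2^{-\ell})$ in total variation. Analyticity comes from noise. Independent noise in the entries must be small to keep the matrix PSD, so for the sharper bound we use larger noise of low rank, and a comparison with a spiked Gaussian matrix.

\section{Preliminaries}

The letters $c,C$ denote positive absolute constants that may change from line to line. We assume that $\eps$ is below a small absolute constant, and ``with high probability'' means $1-o(1)$ as $\eps\to0$. The notation $\tilde O,\tilde\Omega$ hides powers of $\log(1/\eps)$. We write $\|\cdot\|_{\mathcal S_1}$ for the sum of singular values. Since $\|\bM_-\|_F$ is the distance from $\bM$ to the PSD cone, it is $1$-Lipschitz in $\bM$. It is also at least $-\langle\bM,\mathbf Y\rangle/\|\mathbf Y\|_F$ for every nonzero PSD $\mathbf Y$.

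\paragraph{Samples.} A \emph{$k$-sample} $S=(s_1,\dots,s_k)$ consists of independent uniform indices in $[n]$. We put $\bA_{S\times T}=(\bA_{s_at_b})_{a,b}$. Repeating an index does not affect whether $\bA_{S\times S}$ is PSD. Define
\[
p_k(\bA)=\Pr[\bA_{S\times S}\not\succeq0],\qquad \Psi(\bA)=\sum_{k\in\{1,2,4,\dots\}}\frac{p_k(\bA)}{k^2}.
\]
Note that $p_k$ is nondecreasing in $k$. In Sections \ref{sec:inf} and \ref{sec:two}, vectors are functions on $[n]$ with norm $\|g\|^2=\E_xg(x)^2$, and $\bW=\bA/n$. Thus $(\bW g)(x)=\E_y\bA_{xy}g(y)$ and $|(\bW g)(x)|\le\|g\|$.

\paragraph{Standard Tools.} Let $\bG_N$ denote a GOE matrix of order $N$, with density proportional to $e^{-\|\bM\|_F^2/4}$. Its eigenvalues have density proportional to $\prod_{i<j}|\mu_i-\mu_j|\prod_ie^{-\mu_i^2/4}$.

\begin{fact}[Bounded differences \cite{BLM13}]\label{fact:bd}
Suppose a function of $N$ independent variables changes by at most $\Delta$ when one variable changes. Then its variance is at most $N\Delta^2$, and it deviates from its mean by $t$ with probability at most $2e^{-2t^2/(N\Delta^2)}$.
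\end{fact}

\begin{fact}[Random matrices \cite{AGZ10,Ver18}]\label{fact:rm}
(a) If a $d\times n$ matrix with $d\le n$ has independent standard Gaussian or uniform sign entries, then with probability $1-2e^{-ct^2}$ its singular values are within $C\sqrt d+t$ of $\sqrt n$.
(b) A symmetric $n\times n$ matrix with independent centered entries bounded by $2$ has spectral norm at most $C\sqrt n$ with probability $1-Ce^{-cn}$.
(c) $\|\bG_N\|_2\le3\sqrt N$ with probability $1-Ce^{-cN}$.
\end{fact}

We also use a consequence of the Courant--Fischer theorem.

\begin{fact}\label{fact:cf}
If $\bX\bX^\top\succeq\sigma^2\bI$ and $\bLam$ has $r$ eigenvalues at most $-t<0$, then $\bX^\top\bLam\bX$ has $r$ eigenvalues at most $-t\sigma^2$.
\end{fact}

\section{PSD Testing with $\ell_\infty$ Gap}\label{sec:inf}

We begin with the quadratic form $Q_S(g)=\sum_{a,b}g(s_a)\bA_{s_as_b}g(s_b)$ of a $k$-sample $S$.

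\begin{lemma}\label{lem:quad}
Let $\|g\|=1$ and $h(x)=g(x)(\bW g)(x)$. Then
\[
Q_S(g)=\Xi+(k-1)\Big(2\sum_ah(s_a)-k\,\E h\Big),\qquad\text{where }\E|\Xi|\le3k.
\]
In particular, $\E|Q_S(g)|\le3k+3k^2\|\bW g\|$.
\end{lemma}
\begin{proof}
Let $F(x,y)=g(x)\bA_{xy}g(y)$ and $\tilde F(x,y)=F(x,y)-h(x)-h(y)+\E h$. The identity holds with $\Xi=\sum_aF(s_a,s_a)+\sum_{a\ne b}\tilde F(s_a,s_b)$. The first sum has expected absolute value at most $k$. Since $\tilde F$ has mean zero in each variable, the second sum has second moment $2k(k-1)\E\tilde F^2\le2k^2\E F^2\le2k^2$. The last claim follows from $\E|h|\le\|\bW g\|$.
\end{proof}

Call $x\in[n]$ \emph{$k$-exposed} if appending $x$ to a $k$-sample gives a matrix that is not PSD with probability at least $1/2$.

\begin{lemma}\label{lem:exposed}
(a) If $\|g\|=1$, $k\|\bW g\|\le1$ and $k(\bW g)(x)^2\ge100$, then $x$ is $k$-exposed.
(b) If a set of density $\alpha$ consists of $k$-exposed indices, then $p_{2k}\ge\min\{1,k\alpha\}/24$.
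\end{lemma}
\begin{proof}
(a) The sum $Y=\sum_a\bA_{xs_a}g(s_a)$ has $|\E Y|\ge10\sqrt k$ and variance at most $k$, so $Y^2\ge64k$ with probability at least $3/4$. By Lemma \ref{lem:quad}, $|Q_S(g)|\le24k$ with probability at least $3/4$. If the submatrix on $(x,S)$ is PSD, Cauchy--Schwarz gives $Y^2\le\bA_{xx}Q_S(g)\le|Q_S(g)|$. This fails when both events occur.

(b) By Markov's inequality, with probability at least $1/3$ the first $k$ indices are such that a quarter of the set would yield a non-PSD matrix when appended. The other $k$ indices then hit this quarter with probability at least $1-e^{-k\alpha/4}\ge\min\{1,k\alpha\}/8$.
\end{proof}

\begin{proposition}\label{prop:psi}
Let $\lambda=\|\bA_-\|_2/n$ and $\rho(x)=\E_y(\bA_-)_{xy}^2$. Then $\lambda^2\le C\Psi(\bA)$ and $\|\rho\|^2\le C\Psi(\bA)$.
\end{proposition}
\begin{proof}
Assume $\lambda>0$. In this proof $k$ is always a power of two, and $k_0$ is the largest one with $k_0\le1/\lambda$.

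Take $g$ with $\|g\|=1$ and $\bW g=-\lambda g$. For $k\le k_0$, let $B_k=\{x:k\lambda^2g(x)^2\ge100\}$, and let $\alpha_k$ be its density. Then $B_1$ is empty, and $k\alpha_k\le k^2\lambda^2\le1$. Lemma \ref{lem:exposed} gives $\alpha_k\le24p_{2k}/k$. On $B_k\setminus B_{k/2}$ we have $\lambda^2g^2<200/k$, so
\[
\lambda^2\,\E[g^2\mathbf 1_{B_{k_0}}]\le\sum_{k\le k_0}\frac{200\alpha_k}{k}\le C\Psi.
\]
This proves the first claim if $\E[g^2\mathbf 1_{B_{k_0}}]\ge0.1$.

Otherwise, $g^2(1-\mathbf 1_{B_{k_0}})$ has mean at least $0.9$ and is bounded by $200/\lambda$. Choose $k\in[10^5/\lambda,2\cdot10^5/\lambda]$. By Chebyshev's inequality, $\sum_ag(s_a)^2\ge3k/4$ with probability at least $3/4$. In Lemma \ref{lem:quad} we have $h=-\lambda g^2$, and $\Xi\le12k$ with probability at least $3/4$. When both events occur, $Q_S(g)\le12k-k(k-1)\lambda/2<0$. Hence $p_k\ge1/2$ and $\Psi\ge c\lambda^2$.

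For the second claim, fix $x$ with $\rho(x)>0$, and let $g$ be row $x$ of $\bA_-$ divided by $\sqrt{\rho(x)}$. Then $\|g\|=1$ and $\|\bW g\|\le\lambda$. Since $\bA\bA_-=-\bA_-^2$, we have $(\bW g)(x)=-\sqrt{\rho(x)}$, and in particular $\rho\le1$. Lemma \ref{lem:exposed} now gives $\Pr_x[\rho(x)\ge100/k]\le24p_{2k}$ for $k\le k_0$. Therefore
\[
\|\rho\|^2\le(100/k_0)^2+\sum_{k\le k_0}(200/k)^2\cdot24p_{2k}\le C\lambda^2+C\Psi\le C\Psi.\qedhere
\]
\end{proof}

\paragraph{The Algorithm.} For each power of two $k\le m$, the procedure $\textsc{Scales}(m)$ draws $\lceil(m/k)^2\rceil$ independent $k$-samples $S$. It rejects if some $\bA_{S\times S}$ is not PSD. It makes $O(m^2\log m)$ queries, and accepts with probability at most
\[
\exp\Big(-m^2\sum_{k\le m}p_k/k^2\Big)\le\exp(4/3-m^2\Psi).
\]
Thus it rejects with probability at least $0.9$ whenever $\Psi\ge4/m^2$. Taking $m=C/\eps$ and applying Proposition \ref{prop:psi} proves the following.

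\begin{theorem}\label{thm:inf}
Problem \ref{prob:inf} has a one-sided non-adaptive tester that makes $O(\log(1/\eps)/\eps^2)$ queries.
\end{theorem}

\section{PSD Testing with $\ell_2^2$ Gap}\label{sec:two}

Let $\ell$ be the largest odd integer at most $\frac1{10}\ln(1/\eps)$, and let $m=\lceil C_0/(\eps\ell^2)\rceil$. The constant $C_0$ is fixed at the end of the section, and the other constants do not depend on it. The tester uses two auxiliary functions. The first is built from the Chebyshev polynomial $\mathsf T_\ell$:
\[
f(t)=t\cdot\frac{1-\mathsf T_\ell(1-2t)}{2\ell^2}=\sum_{j=2}^{\ell+1}c_jt^j.
\]

\begin{lemma}\label{lem:poly}
We have $f\ge0$ on $\R$, $f(t)\le t/\ell^2$ on $[0,1]$, $f(t)\ge t^2$ for $t<0$, and $\sum_j|c_j|\le6^\ell$.
\end{lemma}
\begin{proof}
We have $|\mathsf T_\ell(1-2t)|\le1$ on $[0,1]$. Since $\ell$ is odd, $\mathsf T_\ell(1-2t)\le1$ for all $t\ge0$. Next, $\mathsf T_\ell(1-2t)=\prod_i(1-t/r_i)$, where $r_i\in(0,1)$ and $\sum_i1/r_i=2\mathsf T_\ell'(1)=2\ell^2$. So this polynomial is at least $1+2\ell^2|t|$ for $t<0$, and its coefficients have absolute sum $\mathsf T_\ell(3)\le6^\ell$.
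\end{proof}

The second is a fixed odd, smooth, compactly supported function $\phi:\R\to[-2,2]$ with $\phi(t)=t$ on $[-1,1]$. For a square matrix $\bM$, we obtain $\phi(\bM)$ by applying $\phi$ to the diagonal factor of its singular value decomposition. The following is a standard argument from perturbation theory.

\begin{lemma}\label{lem:clip}
$\|\phi(\bM)-\phi(\bM')\|_{\mathcal S_1}\le C\operatorname{rank}(\bM-\bM')$.
\end{lemma}
\begin{proof}
Let $\bH=\left(\begin{smallmatrix}0&\bM\\\bM^\top&0\end{smallmatrix}\right)$. Since $\phi$ is odd, $\phi(\bM)$ is the upper right block of $\phi(\bH)$. As a function of $z=(t-\mathrm i)/(t+\mathrm i)$, $\phi$ is smooth on the unit circle. So $\phi(t)=\sum_{k\in\mathbb Z}a_kz^k$ with $\sum_k|ka_k|<\infty$, and $\phi(\bH)=\sum_ka_k\bU^k$ for the unitary matrix $\bU=\bI-2\mathrm i(\bH+\mathrm i\bI)^{-1}$. Define $\bU'$ in the same way from $\bM'$. Then $\bU-\bU'$ has norm at most $2$ and rank at most $2\operatorname{rank}(\bM-\bM')$. Finally, $\|\bU^k-\bU'^k\|_{\mathcal S_1}\le|k|\,\|\bU-\bU'\|_{\mathcal S_1}$.
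\end{proof}

Let $\Omega=\{S\in[n]^m:\bA_{S\times S}\succeq0\}$. For $S,T\in\Omega$, define
\[
\bR_S=(\bI+\bA_{S\times S})^{1/2},\qquad \bK_0(S,T)=\bR_S^{-1}\bA_{S\times T}\bR_T^{-1},\qquad \bK(S,T)=\phi(\bK_0(S,T)).
\]

\paragraph{The Algorithm.}
\begin{enumerate}
\item Run $\textsc{Scales}(m)$, and reject if it rejects.
\item Draw independent $m$-samples $S_1,\dots,S_{\ell+1}$. Read all blocks $\bA_{S_i\times S_i}$, $\bA_{S_i\times S_{i+1}}$ and $\bA_{S_i\times S_1}$. Reject if some $S_i\notin\Omega$, or if the principal submatrix on $(S_1,S_2)$ is not PSD.
\item Let $X_j=\Tr\big(\bK(S_1,S_2)\bK(S_2,S_3)\cdots\bK(S_j,S_1)\big)$ and $X=\sum_{j=2}^{\ell+1}c_jX_j$. Reject if $X>2m/\ell^2$, and accept otherwise.
\end{enumerate}

\subsection{Analysis of the Algorithm}

Let $\cK$ be the symmetric block matrix whose $(S,T)$ block is $\bK(S,T)/|\Omega|$, for $S,T\in\Omega$. Define $\cK_0$ from $\bK_0$ in the same way. We write $\E_\Omega$ for the expectation over independent uniform elements of $\Omega$.

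\begin{lemma}\label{lem:conc}
Suppose that the event $S_1,\dots,S_{\ell+1}\in\Omega$ has probability at least $0.1$. Conditioned on it, $|X-\Tr f(\cK)|<m/\ell^2$ with high probability.
\end{lemma}
\begin{proof}
Expanding the trace gives $\E_\Omega X_j=\Tr\cK^j$, so $\E_\Omega X=\Tr f(\cK)$.

Consider two tuples $(S_i)$ and $(S_i')$ in $\Omega^{\ell+1}$, where $S_i$ and $S_i'$ differ in $h_i$ positions. Order the positions of $S_i$ so that the changed ones come last, and let $\bL_i$ be the Cholesky factor of $\bI+\bA_{S_i\times S_i}$ in this order. Then $\bL_i=\bR_{S_i}\bO_i$ with $\bO_i$ orthogonal, and
\[
\bL_i^{-1}\bA_{S_i\times S_k}\bL_k^{-\top}=\bO_i^\top\bK_0(S_i,S_k)\bO_k.
\]
The orthogonal factors pass through $\phi$ and cancel in $X_j$, so we may compute $X_j$ from the matrices on the left. Do the same for the primed tuple. By triangularity, the two versions of the left side agree on all unchanged rows and columns, so their difference has rank at most $h_i+h_k$. Each factor in $X_j$ has norm at most $2$, so Lemma \ref{lem:clip} and telescoping show that $X_j$ changes by at most $C2^j\sum_ih_i$.

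By Lemma \ref{lem:poly}, $X$ is therefore $\Delta$-Lipschitz on $\Omega^{\ell+1}$ in the Hamming metric, with $\Delta=C\cdot12^\ell$. It extends to the $\Delta$-Lipschitz function $\min_{y\in\Omega^{\ell+1}}(X(y)+\Delta\operatorname{dist}(\cdot,y))$ on $[n]^{m(\ell+1)}$. Apply Fact \ref{fact:bd} to the extension. Conditioning increases variance by a factor of at most $10$, so the conditional variance of $X$ is at most
\[
C\cdot144^\ell\ell m\le C\eps^{-1/2}\ell m=o(m^2/\ell^4).
\]
Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:yes}
If $\bA$ is PSD, then $\Tr f(\cK)\le m/\ell^2$.
\end{lemma}
\begin{proof}
Let $\bJ_S$ be the $m\times n$ matrix that selects the coordinates in $S$, and let $\bU_S=\bA^{1/2}\bJ_S^\top\bR_S^{-1}$. Then $\bK_0(S,T)=\bU_S^\top\bU_T$ and $\bU_S^\top\bU_S\preceq\bI$. So $\|\bK_0(S,T)\|_2\le1$ and $\cK=\cK_0$. The nonzero eigenvalues of $\cK_0$ are those of $\E_\Omega\bU_S\bU_S^\top$. They lie in $[0,1]$ and sum to at most $m$. Now apply Lemma \ref{lem:poly}.
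\end{proof}

The next two lemmas treat the far case. The first shows that normalization preserves the negative eigenvalues, and the second that applying $\phi$ changes little.

\begin{lemma}\label{lem:neg}
Suppose that $\Psi(\bA)\le4/m^2$, $p_m\le0.9$, and $\eta=\|\bA_-\|_F^2/n^2\ge\eps$. Then $\|(\cK_0)_-\|_F\ge cm\sqrt\eta$.
\end{lemma}
\begin{proof}
Let $\bP=\bA_-$. By Proposition \ref{prop:psi}, $\lambda\le C/m$ and $\eta=\E\rho\le\|\rho\|\le C/m$. Let $\cY$ be the PSD block matrix with blocks $\bR_S\bP_{S\times T}\bR_T/|\Omega|$. It suffices to show that $\|\cY\|_F\le Cm\sqrt\eta$ and $\langle\cK_0,\cY\rangle\le-m^2\eta/2$.

Put $\bM=\E_\Omega\bJ_S^\top\bR_S^2\bJ_S$, so that $\|\cY\|_F^2=\Tr(\bM\bP\bM\bP)$. Let $g$ be in the range of $\bP$, with $\|g\|=1$, that is, $g^\top g=n$. Then $\|\bW g\|\le\lambda$. Since $\Omega$ has probability at least $0.1$, Lemma \ref{lem:quad} gives
\[
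g^\top\bM g=\E_\Omega\Big[\sum_ag(s_a)^2+Q_S(g)\Big]\le10(4m+3m^2\lambda)\le Cm.
\]
Hence $0\preceq\bP^{1/2}\bM\bP^{1/2}\preceq(Cm/n)\bP$, which gives $\|\cY\|_F\le Cm\sqrt\eta$.

When $S$ is uniform in $\Omega$, all its coordinates have the same density $1+u$ with respect to the uniform distribution on $[n]$. For an unconditioned sample, $u(s_a)$ is the conditional expectation of $\mathbf 1_\Omega/\Pr[\Omega]-1$ given $s_a$. These $m$ projections are orthogonal, so Bessel's inequality gives $m\|u\|^2\le1/\Pr[\Omega]\le10$. The factors $\bR_S,\bR_T$ cancel in $\langle\cK_0,\cY\rangle$, and $\E_y\bA_{xy}\bP_{xy}=-\rho(x)$. Therefore
\begin{align*}
m^{-2}\langle\cK_0,\cY\rangle&=\E_{x,y}\big[(1+u(x))(1+u(y))\bA_{xy}\bP_{xy}\big]\\
&\le-\eta+2\|u\|\|\rho\|+\|u\|^2\sqrt\eta\ \le\ -\eta+Cm^{-3/2}.
\end{align*}
This is at most $-\eta/2$, because $m^{-3/2}=o(\eps)$.
\end{proof}

\begin{lemma}\label{lem:cliperr}
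If $\Psi(\bA)\le4/m^2$ and $p_{2m}\le0.9$, then $\|\cK-\cK_0\|_F^2\le Cm^{2/3}$.
\end{lemma}
\begin{proof}
Let $\bB$ be the principal submatrix on $(S,T)$. For $S,T\in\Omega$, put $\bD=\operatorname{diag}(\bR_S^{-1},\bR_T^{-1})$, so that $\|\bD\|_2\le1$. The matrix $\bD(\bI+\bB)\bD$ has eigenvalues $1\pm\sigma_i$, where $\sigma_i$ are the singular values of $\bK_0(S,T)$. It is within Frobenius distance $\|\bB_-\|_F$ of the PSD matrix $\bD(\bI+\bB_+)\bD$. Since $|t-\phi(t)|\le C(t-1)_+$ for $t\ge0$,
\[
\|\bK(S,T)-\bK_0(S,T)\|_F^2\le C\sum_i(\sigma_i-1)_+^2\le C\|\bB_-\|_F^2.
\]
Now $\|\cK-\cK_0\|_F^2$ is the $\E_\Omega$-average of the left side, and $\Pr[S,T\in\Omega]\ge0.1$. So it suffices to bound $\E\|\bB_-\|_F^2$ for an unconditioned $2m$-sample.

Let $r$ be the number of negative eigenvalues of $\bB$. By interlacing, changing one index changes $r$ by at most $1$. Since $r=0$ with probability at least $0.1$, Fact \ref{fact:bd} gives $\E r\le C\sqrt m$, and then $\Pr[r>m^{2/3}]\le2e^{-cm^{1/3}}$.

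A $k$-sample from $\bB$ uses at most $k$ distinct positions, and the indices at those positions are independent and uniform in $[n]$. So $\E p_k(\bB)\le p_k(\bA)$. Proposition \ref{prop:psi}, \emph{applied to $\bB$}, gives
\[
\E\|\bB_-\|_2^2\le Cm^2\,\E\Psi(\bB)\le Cm^2\Psi(\bA)\le C.
\]
Finally, $\|\bB_-\|_F^2\le\min\{r\|\bB_-\|_2^2,4m^2\}$, so $\E\|\bB_-\|_F^2\le Cm^{2/3}+8m^2e^{-cm^{1/3}}$.
\end{proof}

\begin{theorem}\label{thm:main}
Problem \ref{prob:two} has a non-adaptive tester that makes $O\big(1/(\eps^2\log^3(1/\eps))\big)$ queries.
\end{theorem}
\begin{proof}
The algorithm above is non-adaptive, and makes $O(m^2\log m+\ell m^2)=O(1/(\eps^2\ell^3))$ queries. If $\bA$ is PSD, Steps 1 and 2 never reject, and Step 3 accepts with high probability by Lemmas \ref{lem:conc} and \ref{lem:yes}.

Now let $\|\bA_-\|_F^2\ge\eps n^2$. If $\Psi(\bA)>4/m^2$, or $p_{2m}>0.9$, or $(1-p_m)^{\ell+1}<0.1$, then Step 1 or Step 2 rejects with probability at least $0.9$. Otherwise, Lemmas \ref{lem:neg} and \ref{lem:cliperr} give
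\[
\|\cK_-\|_F\ge cm\sqrt\eps-Cm^{1/3}\ge cm\sqrt\eps/2.
\]
By Lemma \ref{lem:poly}, $\Tr f(\cK)\ge\|\cK_-\|_F^2\ge c^2C_0m/(4\ell^2)$. We choose $C_0$ so that this is at least $3m/\ell^2$. If some $S_i\notin\Omega$, the tester rejects. Conditioned on the contrary, $X>2m/\ell^2$ with high probability by Lemma \ref{lem:conc}.
\end{proof}

\section{Lower Bounds}

From now on, vectors carry the Euclidean norm. We view the off-diagonal queries as the edges of a graph on $[n]$, and assume that no query is repeated. A one-sided tester must accept whenever its answers agree with some PSD matrix with entries in $[-1,1]$.

For Problem \ref{prob:two}, it suffices to give hard instances of one order $n=O(1/\eps)$, with $\|\bA_-\|_F^2\ge4\eps n^2$ in the far case. For any $n'\ge n$, replace each index by $\lfloor n'/n\rfloor$ copies and pad with zeros. This preserves being PSD, loses a factor of at most $4$ in the gap, and lets each query be answered by one query to the original matrix.

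\subsection{One-Sided Lower Bound for the $\ell_\infty$ Gap}\label{sec:inflb}

We use a variant of the hard family in \cite{BCJ20}, and show that its scales need essentially different queries.

\begin{theorem}\label{thm:inflb}
For $n\ge1/\eps^2$, every one-sided non-adaptive tester for Problem \ref{prob:inf} makes $\Omega(\log(1/\eps)/\eps^2)$ queries.
\end{theorem}
\begin{proof}
Suppose the tester makes $q\le\eps^{-5/2}$ queries. Fix a power of two $k\le\eps^{-1/2}$, and let $T\subset[n]$ be a uniformly random set of size $t=\lceil8k\eps^2n\rceil\le9k\eps^2n$. Let $\bA$ have unit diagonal, entries $k^{-1/2}$ between $T$ and its complement, and zeros elsewhere. Its smallest eigenvalue is $1-\sqrt{t(n-t)/k}\le-\eps n$.

Suppose that $T$ contains no edge of the query graph and no vertex of degree more than $k$. Using the standard basis, put $v_y=e_y$ for $y\notin T$, and
\[
v_x=k^{-1/2}\sum_{y\sim x}e_y+\sqrt{1-\deg(x)/k}\;e_x\qquad\text{for }x\in T.
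\]
The Gram matrix of these unit vectors agrees with all answers, so the tester accepts.

The probability that $T$ contains an edge is at most $q(t/n)^2\le1/3$. Let $n_k$ be the number of vertices of degree more than $k$. Since the tester rejects with probability $2/3$, we get $9k\eps^2\,\E n_k\ge1/3$. Sum over the $\Omega(\log(1/\eps))$ values of $k$, and use $\sum_kkn_k\le2\sum_x\deg(x)\le4q$.
\end{proof}

\subsection{One-Sided Lower Bound for the $\ell_2^2$ Gap}

\begin{theorem}\label{thm:one}
Every one-sided tester for Problem \ref{prob:two}, adaptive or not, makes $\Omega(1/\eps^2)$ queries.
\end{theorem}
\begin{proof}
Let $\bG$ be symmetric, with zero diagonal and independent uniform signs above it, and let $\bA=\bI+\bG/(1.5\sqrt n)$. By the semicircle law, with high probability a constant fraction of the eigenvalues of $\bG$ lie below $-1.8\sqrt n$. Then $\|\bA_-\|_F^2\ge cn\ge4\eps n^2$ for a suitable $n=\Theta(1/\eps)$.

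Let $\delta$ be a small constant. Fix the coins of a tester that makes at most $\delta^3n^2/2$ queries. Call a query \emph{early} if each endpoint has appeared in fewer than $\delta^2n$ previous queries. Let $\bE$ agree with $\bG$ on the early queries and vanish elsewhere, so that each row of $\bE$ has at most $2\delta^2n$ nonzero entries. Let $T$ be the set of vertices of final degree at least $\delta^2n$, so that $|T|\le\delta n$. Let $\bG'$ agree with $\bE$ on $T^c\times T^c$, and with $\bG$ elsewhere. Then $\bG'$ agrees with all answers, and
\begin{equation}\label{eq:completion}
\|\bG'\|_2\le\|\bG_{T\times T^c}\|_2+\max\{\|\bG_{T\times T}\|_2,\|\bE\|_2\}.
\end{equation}

Whether a query is early is decided before its answer is seen. So for fixed $u,v$, the sum $u^\top\bE v$ is a martingale with predictable coefficients multiplying uniform signs. If $\sum_{\bE_{xy}\ne0}u_x^2v_y^2\le\sigma^2$ always holds, the exponential moment bound gives
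\begin{equation}\label{eq:azuma}
\Pr[|u^\top\bE v|>t]\le2e^{-t^2/(4\sigma^2)}.
\end{equation}
For unit vectors we may take $\sigma=1$, and the same bound holds for $\bG$.

Put $\delta'=C\sqrt{\delta\log(1/\delta)}$. Take a union bound over all sets of size at most $\delta n$, and over $1/4$-nets of the unit vectors supported on them. With high probability, every submatrix of $\bG$ or $\bE$ with at most $\delta n$ rows and columns has norm at most $\delta'\sqrt n$. In the same way, Fact \ref{fact:rm}(a) gives $\|\bG_{T\times T^c}\|_2\le(1+\delta')\sqrt n$ for all sets $T$ of size at most $\delta n$.

It remains to bound $\|\bE\|_2$. Take a $1/4$-net of the sphere of size $9^n$. Split each of its vectors as $u=u'+u''$, where $u'$ keeps the at most $\delta n$ coordinates with $u_x^2>1/(\delta n)$. Then
\[
u^\top\bE u=u'^\top\bE u'+(u+u')^\top\bE u''.
\]
The first term is at most $\delta'\sqrt n$ in absolute value. For the second, \eqref{eq:azuma} applies with $\sigma^2=8\delta$, so with high probability it is at most $C\sqrt{\delta n}$ in absolute value on the whole net. Hence $\|\bE\|_2\le C\delta'\sqrt n$.

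For small $\delta$, \eqref{eq:completion} now gives $\|\bG'\|_2\le1.5\sqrt n$. The answers then agree with the PSD matrix $\bI+\bG'/(1.5\sqrt n)$, so the tester accepts a far matrix with high probability.
\end{proof}

\subsection{Two-Sided Lower Bound for Non-Adaptive Testers}

For the rest of the paper, let $\ell=\lceil3\log_2(1/\eps)\rceil$. Both two-sided bounds use the following pair of spectra.

\begin{lemma}\label{lem:moments}
There are probability measures $\nu_0$ on $[0,1]$ and $\nu_1$ on $[-1,1]$ whose first $\ell$ moments agree, such that $\nu_1(\{-\ell^{-2}\})\ge c$ and $\int|\lambda|\,d\nu_b\le C/\ell^2$ for $b=0,1$.
\end{lemma}
\begin{proof}
Consider the nodes $\{-1,2\}\cup\{i^2:0\le i\le\ell\}$, with weights $w_x=(\ell!)^2/\prod_{y\ne x}(x-y)$, where $y$ ranges over the nodes. By Lagrange interpolation, $\sum_xw_xx^j=0$ for $0\le j\le\ell$. The products $\prod_{j\ge1}(1+j^{-2})$ and $\prod_{j\ge1}|1-2j^{-2}|$ converge to positive limits, so $|w_{-1}|$ and $|w_2|$ are $\Theta(1)$. Also $|w_0|=1/2$. For $1\le i\le\ell$,
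\[
\prod_{0\le j\le\ell,\ j\ne i}|i^2-j^2|=\frac{(\ell-i)!\,(\ell+i)!}2\ge\frac{(\ell!)^2}2,
\]
so $|w_{i^2}|\le C/i^4$. Thus the positive and the negative weights have the same total mass $\Theta(1)$, and $\sum_x|xw_x|\le C$. Normalize the two parts, divide the nodes by $\ell^2$, and let $\nu_1$ be the part containing $-\ell^{-2}$.
\end{proof}

Suppose a random variable $L_\lambda$ is analytic in $\lambda$ on a neighborhood of the disc $|\lambda|\le2$, with $\E|L_\lambda|^2\le C$ on its boundary. By Cauchy's formula, its $j$-th Taylor coefficient has $L^2$ norm at most $C2^{-j}$. The terms with $j\le\ell$ have the same integral under $\nu_0$ and $\nu_1$, so
\begin{equation}\label{eq:analytic}
\E\Big|\int L_\lambda\,d(\nu_0-\nu_1)(\lambda)\Big|\le C2^{-\ell}.
\end{equation}

\paragraph{Hiding One Eigenvalue.} Let $N=\lfloor c_0/(\eps\ell^2)\rfloor$ for a small constant $c_0$. Define
\[
\bM_\theta=\bO^\top\operatorname{diag}(\bG_{N-1},\theta+\gamma)\,\bO,
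\]
where $\bO$ is a uniformly random orthogonal matrix, $\gamma\sim\mathcal N(0,2)$, and all ingredients are independent. The distinguished eigenvalue of $\bM_\theta$ is independent of the others, which will let us exchange it. We first show that $\bM_\theta$ is essentially a GOE matrix plus an independent matrix of rank two.

\begin{lemma}\label{lem:twospike}
Let $19\sqrt N\le\theta\le21\sqrt N$. Let $(u,v)$ be a uniformly random orthonormal pair, and let $s$ be a $\chi^2_{N-1}$ variable conditioned on $s\le2N$, independent of each other and of $\bG_N$. Put $a,b=\frac\theta2\big(1\pm\sqrt{1-4s/\theta^2}\big)$. Then $\bM_\theta$ is within total variation distance $Ce^{-cN}$ of $\bG_N+auu^\top+bvv^\top$.
\end{lemma}
\begin{proof}
Consider a real symmetric $\bM$ and a \emph{complex} unit vector $z\in\mathbb C^N$, with joint density proportional to $\exp(-\|\bM\|_F^2/4+\theta z^*\bM z/2)$. We compute the law of $\bM$ in two ways.

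Given $z$, completing the square shows that $\bM$ is distributed as $\bG_N+\bB$, where $\bB=\theta\operatorname{Re}(zz^*)$. The marginal law of $z$ is the uniform law weighted by $e^{\|\bB\|_F^2/4}$. The matrix $\bB$ has an orthogonally invariant law, and two nonzero eigenvalues $a,b$ with $a+b=\theta$. For uniform $z$, these are the eigenvalues of a $2\times2$ real Wishart matrix with $N$ degrees of freedom, rescaled to have trace $\theta$. Their density is proportional to $(ab)^{(N-3)/2}|a-b|$, so $s=ab$ has density proportional to $s^{(N-3)/2}$ on $[0,\theta^2/4]$. Since $\|\bB\|_F^2=\theta^2-2s$, the weight multiplies this by $e^{-s/2}$. Thus $s$ is $\chi^2_{N-1}$ conditioned on $s\le\theta^2/4$. Changing the cutoff to $2N$ costs $Ce^{-cN}$.

Now fix $\bM$, with eigenvalues $\mu_1>\dots>\mu_N$. For uniform $z$, the squared moduli of its coordinates in the eigenbasis are uniform on the simplex. So $\E_ze^{\theta z^*\bM z/2}$ is proportional to
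\[
e^{\theta\mu_1/2}\int_{y_i\ge0,\ \sum_{i\ge2}y_i\le1}e^{-\frac\theta2\sum_{i\ge2}y_i(\mu_1-\mu_i)}\,dy
=\frac{(2/\theta)^{N-1}e^{\theta\mu_1/2}}{\prod_{i\ge2}(\mu_1-\mu_i)}\,R(\mu).
\]
Here $R(\mu)=\Pr\big[\sum_{i\ge2}2\xi_i/(\theta(\mu_1-\mu_i))\le1\big]$, for independent standard exponential variables $\xi_i$. The denominator cancels the factors of the GOE eigenvalue density that couple $\mu_1$ to the other eigenvalues. Hence the spectrum of $\bM$ has the law of $\theta+\gamma$ together with the spectrum of $\bG_{N-1}$, weighted by $\mathbf 1[\mu_1>\mu_2]R(\mu)\in[0,1]$.

This weight is at least $1-e^{-cN}$ when $\mu_1\ge18\sqrt N$ and $\mu_2\le3\sqrt N$. By Fact \ref{fact:rm}(c), that event has unweighted probability $1-Ce^{-cN}$. Both $\bM$ and $\bM_\theta$ have orthogonally invariant laws, so they are $Ce^{-cN}$-close.
\end{proof}

\begin{lemma}\label{lem:hide}
Let $\Pi$ be a linear map of rank $q\le cN^2$ on symmetric $N\times N$ matrices. The laws of $\Pi(\bM_{(20-\lambda)\sqrt N})$ for $\lambda\sim\nu_0$ and for $\lambda\sim\nu_1$ are within total variation distance $C2^{-\ell}+Ce^{-c\sqrt N}$.
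\end{lemma}
\begin{proof}
We may assume that $\Pi$ is an orthogonal projection. Apply Lemma \ref{lem:twospike}, and condition on $s$, whose law does not depend on $\lambda$.

For a uniform unit vector $u$ and a symmetric $\bH$ with $\|\bH\|_F\le N/4$, we have
\begin{equation}\label{eq:mgf}
\E e^{u^\top\bH u}\le\det(\bI-2\bH/N)^{-1/2}\le\exp\big(\Tr\bH/N+2\|\bH\|_F^2/N^2\big).
\end{equation}
The first step is Jensen's inequality: if $u=g/\|g\|$ for a standard Gaussian $g$, then $u^\top\bH u=\E[g^\top\bH g/N\mid u]$.

For a small constant $\delta$, call $u$ \emph{good} if $\|\Pi(uu^\top)\|_F\le\delta$ and $|\Tr\Pi(uu^\top)|\le2$. For symmetric $\bD$ we have $\E(u^\top\bD u)^2=(2\|\bD\|_F^2+(\Tr\bD)^2)/(N(N+2))$. Summing over an orthonormal basis of the range of $\Pi$ gives $\E\|\Pi(uu^\top)\|_F^2\le(2q+N)/N^2\le\delta^2/4$. The function $\|\Pi(uu^\top)\|_F$ is $2$-Lipschitz, so by concentration on the sphere it exceeds $\delta$ with probability at most $Ce^{-cN}$. Next, $\Tr\Pi(uu^\top)=u^\top\Pi(\bI)u$ and $\Tr\Pi(\bI)=\|\Pi(\bI)\|_F^2\le N$. Applying \eqref{eq:mgf} to $\pm\sqrt N\,\Pi(\bI)/4$ shows that the second condition fails with probability at most $Ce^{-\sqrt N/4}$.

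For complex $\lambda$ near the disc $|\lambda|\le2$ and $\theta=(20-\lambda)\sqrt N$, the numbers $a,b$ are analytic in $\lambda$ and are $O(\sqrt N)$. Let $h=\Pi(auu^\top+bvv^\top)/\sqrt2$. Let $Z=\Pi(\bG_N)/\sqrt2$, which is a standard Gaussian vector in the range of $\Pi$. Extend the inner product bilinearly, and put
\[
L_\lambda(Z)=\E_{u,v}\big[\mathbf 1[u,v\text{ good}]\exp\big(\langle Z,h\rangle-\langle h,h\rangle/2\big)\big].
\]
For real $\lambda$, this is the density, relative to the law of $Z$, of the observation $Z+h$ restricted to the event that $u,v$ are good. Let primes denote an independent copy of $(u,v)$. Gaussian integration gives
\[
\E_Z|L_\lambda|^2\le\E\big[\mathbf 1[u',v'\text{ good}]\exp\operatorname{Re}\langle h,\overline{h'}\rangle\big].
\]
For good $u',v'$, the exponent equals $u^\top\bH_1u+v^\top\bH_2v$, where $\bH_1=\operatorname{Re}(a\overline{h'})/\sqrt2$ and $\bH_2=\operatorname{Re}(b\overline{h'})/\sqrt2$. These matrices satisfy $\|\bH_i\|_F\le C\delta N\le N/8$ and $|\Tr\bH_i|\le CN$. By Cauchy--Schwarz and \eqref{eq:mgf}, $\E_Z|L_\lambda|^2\le C$. Now apply \eqref{eq:analytic}, and add the probability that $u$ or $v$ is not good.
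\end{proof}

\begin{theorem}\label{thm:nonadaptive}
Every non-adaptive tester for Problem \ref{prob:two} makes $\Omega\big(1/(\eps^2\log^4(1/\eps))\big)$ queries, even if a query may be any linear function of $\bA$.
\end{theorem}
\begin{proof}
Let $d=N\ell^2$ and $n=C_1(N-1+d)$, for a large integer constant $C_1$. Let $\bX$ be a standard Gaussian $(N-1+d)\times n$ matrix. For $b\in\{0,1\}$, draw independent $\lambda_1,\dots,\lambda_d\sim\nu_b$ and $\gamma_1,\dots,\gamma_d\sim\mathcal N(0,2)$. For a large constant $C_2$, set
\[
\bLam=\operatorname{diag}\Big(20\bI-\frac{\bG_{N-1}}{\sqrt N},\ \lambda_1-\frac{\gamma_1}{\sqrt N},\dots,\lambda_d-\frac{\gamma_d}{\sqrt N}\Big)+\frac{\bI}{2\ell^2},\qquad \bA=\frac{\bX^\top\bLam\bX}{C_2N}.
\]

We first check that the promise holds with probability $0.98$. With high probability, $\|\bLam\|_2\le24$ and all $|\gamma_i|/\sqrt N\le1/(4\ell^2)$. By Lemma \ref{lem:moments} and Markov's inequality, $\Tr|\bLam|\le CN$ with probability $0.99$. Bernstein's inequality then gives $x^\top|\bLam|x\le C_2N$ for all columns $x$ of $\bX$, with high probability. So the entries of $\bA$ lie in $[-1,1]$. If $b=0$, then $\bLam$ and $\bA$ are PSD. If $b=1$, then with high probability $\bLam$ has $cd$ eigenvalues at most $-1/(4\ell^2)$, and $\bX\bX^\top\succeq(n/2)\bI$. By Fact \ref{fact:cf},
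\[
\|\bA_-\|_F^2/n^2\ge\frac{cd}{(N\ell^2)^2}=\frac c{N\ell^2}\ge4\eps
\]
when $c_0$ is small enough.

Now fix $q\le cN^2$ linear queries, and change the law of the $\lambda_i$ from $\nu_0$ to $\nu_1$ one index at a time. In step $i$, let $\bX'$ consist of the first $N-1$ rows of $\bX$ and the row belonging to $\lambda_i$. Replacing $\bX'$ by $\bO\bX'$, for an independent uniform orthogonal $\bO$, does not change the law of $\bA$. After this replacement, the contribution of these rows to $C_2N\bA$ is
\[
\bX'^\top\Big(\big(20+\tfrac1{2\ell^2}\big)\bI-\bM_{(20-\lambda_i)\sqrt N}/\sqrt N\Big)\bX'.
\]
Condition on $\bX$ and on all $\lambda_j,\gamma_j$ with $j\ne i$. The answers are then an affine function of $\bM_{(20-\lambda_i)\sqrt N}$ of rank at most $q$, so Lemma \ref{lem:hide} applies. Summing over the $d\le1/\eps$ steps, the answers for $b=0$ and $b=1$ are within total variation distance $o(1)$. A correct tester therefore makes $\Omega(N^2)$ queries.
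\end{proof}

\subsection{Two-Sided Lower Bound for Adaptive Testers}

Adaptive linear queries could run the power method, so here we must use the fact that queries are entries. For $g\in\{\pm1\}^n$ and $U\subseteq[n]$, write $g_U=\prod_{x\in U}g_x$.

\begin{lemma}\label{lem:tree}
Let $n$ be large and $g\in\{\pm1\}^n$ be uniform. Given $g$ and $\lambda$, let $z_e$, for $e\in\binom{[n]}2$, be independent signs with means $\tau\lambda g_e$. If $\tau^2\sqrt q\log^2n\le c$, then an adaptive algorithm that reads $q$ of the $z_e$ distinguishes $\lambda\sim\nu_0$ from $\lambda\sim\nu_1$ with advantage at most $C2^{-\ell}$.
\end{lemma}
\begin{proof}
Fix the coins, and run the algorithm on \emph{uniform} signs $z$. Let $e_1,\dots,e_q$ be its queries. Fix a complex $\lambda$ with $|\lambda|\le2$, and let $\kappa=c_1/\sqrt q$ for a small constant $c_1$. Define
\[
F_t(U)=\E_g\,g_U\prod_{s\le t}(1+\tau\lambda g_{e_s}z_{e_s}),\qquad V_t(U)=\E_g\,g_U\prod_{s\le t}(1+\kappa g_{e_s}).
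\]
For $\lambda\in[-1,1]$, $F_q(\emptyset)$ is the likelihood ratio of the transcript. It is a polynomial in $\lambda$, so by \eqref{eq:analytic} it suffices to show that $\E|F_q(\emptyset)|^2\le C$. Both processes start at $\mathbf 1[U=\emptyset]$, and
\[
F_t(U)-F_{t-1}(U)=\tau\lambda z_{e_t}F_{t-1}(U\triangle e_t),\qquad V_t(U)-V_{t-1}(U)=\kappa V_{t-1}(U\triangle e_t).
\]
Thus $F_t(U)$ is a martingale, while $V_t(U)$ is nondecreasing and is known before the $t$-th answer. If $V_t(U)=0$, then $F_t(U)=0$. Otherwise, $\kappa^q\le V_t(U)\le2^q$.

Let $Y_U=\max_t|F_t(U)|/\sqrt{V_t(U)}$, with $0/0=0$. Put $p=\log_2n$ and $\Gamma=\max_U\|Y_U\|_{L^p}<\infty$. Fix $U$ and $v>0$, and keep only those increments of $F_t(U)$ for which $V_t(U)\le2v$. The result is a martingale, and by the two recurrences its squared increments sum to at most
\[
\frac{8\tau^2v}{\kappa}\max_eY_{U\triangle e}^2.
\]
By the inequalities of Burkholder \cite{Bur88} and Doob, the $L^p$ norm of the maximum of a martingale started at zero is at most $Cp$ times that of its square function. Here this gives the bound $Cp\tau\sqrt{v/\kappa}\,n^{2/p}\Gamma$. At most $n^3$ intervals $(v,2v]$ cover the nonzero values of $V_t(U)$. Therefore
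\[
\|Y_U\|_{L^p}\le1+Cp\tau\kappa^{-1/2}n^{5/p}\Gamma\le1+\Gamma/2,
\]
and so $\Gamma\le2$. Finally, for every set of $q$ edges, $V_q(\emptyset)\le\E_g\exp(\kappa\sum_sg_{e_s})\le C$ by the Hanson--Wright inequality \cite{Ver18}. Hence $\E|F_q(\emptyset)|^2\le C\,\E Y_\emptyset^2\le C$.
\end{proof}

\begin{theorem}\label{thm:adaptive}
Every tester for Problem \ref{prob:two} makes $\Omega\big(1/(\eps^2\log^{24}(1/\eps))\big)$ queries.
\end{theorem}
\begin{proof}
Let $n=\lfloor c_0/(\eps\ell^6)\rfloor$, $d=\lfloor n/\ell^6\rfloor$ and $\beta=6C_3\ell^2/\sqrt n$, for a large constant $C_3$. Draw independent $\lambda_i\sim\nu_b$ and uniform $g^{(i)}\in\{\pm1\}^n$, and let $\bB=\beta\sum_{i\le d}\lambda_ig^{(i)}g^{(i)\top}$. Since $\beta^2d=O(\ell^{-2})$, Hoeffding's inequality shows that, except with probability $n^{-10}$, all off-diagonal entries are at most $1/2$ in absolute value. This holds both for $\bB$ and for $\bB$ with any one summand removed.

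Let $\bZ$ be symmetric, with zero diagonal and independent signs above it whose means are $\bB_{xy}$ (truncated to $[-1,1]$ on the exceptional event). Put $\bA=\bI+\bZ/(C_3\sqrt n)$. We have $|\bB_{xx}|\le\beta d\le\sqrt n$, so Fact \ref{fact:rm}(b) gives $\|\bZ-\bB\|_2\le C_3\sqrt n$ with high probability. If $b=0$, then $\bA$ is PSD. If $b=1$, Facts \ref{fact:rm}(a) and \ref{fact:cf} show that with high probability $\bB$ has $cd$ eigenvalues at most $-\beta n/(2\ell^2)=-3C_3\sqrt n$. Then $\bA$ has $cd$ eigenvalues at most $-1$, and $\|\bA_-\|_F^2\ge4\eps n^2$ for small $c_0$.

Again change the law of one $\lambda_i$ at a time. Condition on the sum $\bB'$ of the other summands, and assume that its off-diagonal entries are at most $1/2$ in absolute value. We can generate $\bZ_{xy}$ by choosing, with equal probability, either a sign of mean $2\bB'_{xy}$ or a sign of mean $2\beta\lambda_ig^{(i)}_xg^{(i)}_y$. So a tester for $\bA$ can be simulated in the setting of Lemma \ref{lem:tree}, with $\tau=2\beta$. If it makes $q\le cn^2/\ell^{12}$ queries, its total advantage is at most $d(C2^{-\ell}+n^{-10})=o(1)$.
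\end{proof}

\section{Conclusion}

For the $\ell_2^2$ gap, finding a witness takes $\Theta(1/\eps^2)$ queries, while reaching the right decision takes fewer by a polylogarithmic factor. The exact two-sided complexity remains open. For non-adaptive testers it lies between $1/(\eps^2\log^4(1/\eps))$ and $1/(\eps^2\log^3(1/\eps))$, up to constants. The extra logarithm in our tester has two sources: the $\ell$ independent samples in Step 2, and the $\log m$ scales in Step 1. For adaptive testers the gap is a larger power of the logarithm, and we have not optimized the exponent in Theorem \ref{thm:adaptive}.

For the $\ell_\infty$ gap, the general lower bound is $\Omega(1/\eps^2)$ \cite{BCJ20}. We do not know whether adaptivity or two-sided error can remove the logarithm in Theorem \ref{thm:inf}.

\end{document}
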